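\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lc}{\preceq_{\textnormal{c}}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tail}{\overline{\Phi}}
\renewcommand{\le}{\leqslant}
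\renewcommand{\ge}{\geqslant}

\begin{document}

\title{When the Bass functional attains its infimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhoff-Veraguas, Schachermayer and Tschiderer showed that the Bass functional has a minimizer exactly when the prescribed marginals are joined by a Bass martingale whose Bass measure has a finite second moment. This condition refers to the unknown solution. We replace it by conditions on the marginals.

On the real line we give an explicit necessary and sufficient condition, with no regularity assumption. It follows from a formula for the interquantile ranges of the Gaussian smoothing of the Bass measure, valid in the tails up to universal constants, in terms of chords of the integrated quantile functions. The formula decides the finiteness of every moment and yields an integral test and a comparison principle. In arbitrary dimension we show that attainment is equivalent to a one-sided Lipschitz property of the value function. We also prove that in dimension two and higher no criterion can be affine invariant or monotone in the convex order.

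\bigskip
\noindent\emph{Keywords:} Martingale optimal transport, Bass functional, Bass measure, stretched Brownian motion, convex order.

\smallskip
\noindent\emph{Mathematics Subject Classification (2020):} Primary 60G42, 60G44; Secondary 49Q22, 60E15.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martingale optimization problem}

Write $\PP_2(\Rd)$ for the probability measures with finite second moment, $\W_2$ for the quadratic Wasserstein distance and $\gamma$ for the standard Gaussian measure. For $\mu,\nu\in\PP_2(\Rd)$ in convex order, $\mu\lc\nu$, the martingale Benamou--Brenier problem of \cite{BBHK,HT} can be written as
\begin{equation}\label{eq:P}
P(\mu,\nu)\coloneqq\sup_{\substack{M_0\sim\mu,\ M_1\sim\nu,\\ M_t=M_0+\int_0^t\sigma_s\,dB_s}}\E\Big[\int_0^1\operatorname{tr}(\sigma_t)\,dt\Big],
\end{equation}
where $M$ is a martingale and $B$ is a Brownian motion. By \cite{BBHK} an optimizer exists and is unique in law. It is known as \emph{stretched Brownian motion}.

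\subsection{Bass martingales and the Bass functional}

Let $v\colon\Rd\to\R$ be convex, let $B_0$ have an arbitrary law $\alpha$, and suppose that $\nabla v(B_1)$ is square-integrable. Following \cite{Ba,BBHK,BBST}, the process $M_t=\E[\nabla v(B_1)\,|\,B_t]$ is called a \emph{Bass martingale} with potential $v$ and \emph{Bass measure} $\alpha$. It runs from $\mu$ to $\nu$ if the push-forward identities
\begin{equation}\label{eq:bass}
(\nabla v\ast\gamma)(\alpha)=\mu,\qquad \nabla v(\alpha\ast\gamma)=\nu
\end{equation}
hold. Translating $v$ and $\alpha$ together does not change $M$.

Let $\MCov(\rho,\rho')$ be the largest value of $\E\langle\xi,\xi'\rangle$ over $\xi\sim\rho$, $\xi'\sim\rho'$. Backhoff-Veraguas, Schachermayer and Tschiderer \cite{BST} introduced the \emph{Bass functional}
\[
\V(\alpha)\coloneqq\MCov(\alpha\ast\gamma,\nu)-\MCov(\alpha,\mu),\qquad\alpha\in\PP_2(\Rd),
\]
and proved the following result.

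\begin{theorem}[{\cite[Theorem 1.5]{BST}}]\label{thm:BST}
For $\mu\lc\nu$ in $\PP_2(\Rd)$ one has $P(\mu,\nu)=\inf\V$. A measure $\alpha\in\PP_2(\Rd)$ minimizes $\V$ if and only if it is the Bass measure of a Bass martingale from $\mu$ to $\nu$.
\end{theorem}

Bass measures may have heavy tails even for compactly supported marginals; see \cite[Example 6.7]{BBST} and \cite{HJLOP}. Thus Theorem \ref{thm:BST} does not say for which marginals a minimizer exists, unless \eqref{eq:bass} has already been solved. This is the question we study.

\subsection{Main results}

We begin with $d=1$. Let $Q_\rho$ be the right-continuous quantile function of $\rho$, and set
\[
K_\rho(u)\coloneqq\int_0^uQ_\rho(s)\,ds,\qquad D\coloneqq K_\mu-K_\nu .
\]
The functions $K_\mu,K_\nu$ are convex on $[0,1]$, and $\mu\lc\nu$ means that $D\ge0$ and $D(1)=0$.

\begin{definition}
Suppose that $D>0$ on $(0,1)$. For $I=(a,b)$ with $0<a<b<1$, let $c_I$ be the affine function that agrees with $K_\nu$ at $a$ and $b$, and put $\osc(I)\coloneqq Q_\nu(b-)-Q_\nu(a)$. We call $I$ \emph{long} if this chord reaches the upper curve, that is, if $c_I(u)\ge K_\mu(u)$ for some $u\in[a,b]$. The \emph{weight} of a long interval is
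\[
\omega(I)\coloneqq\sqrt{\log\frac{|I|\,\osc(I)}{\min_{[a,b]}D}} .
\]
For $0<\delta<\frac12$ we put $J_\delta\coloneqq(\delta,1-\delta)$ and
\[
\ell(\delta)\coloneqq\sup\Big\{\sum_{j=1}^n\omega(I_j)\colon\ n\ge0,\ I_1,\dots,I_n\subseteq J_\delta\text{ disjoint and long}\Big\}.
\]
\end{definition}

The function $\ell$ is read off from the two curves $K_\mu$ and $K_\nu$. Our first result settles the question on the line. We leave out the case where $\mu$ is a Dirac measure, since $\delta_0$ is then a minimizer.

\begin{theorem}\label{thm:main}
Let $\mu\lc\nu$ in $\PP_2(\R)$, with $\mu$ not a Dirac measure. The Bass functional has a minimizer if and only if
\[
D>0\ \text{ on }(0,1)\qquad\text{and}\qquad\int_0^{1/2}\ell(\delta)^2\,d\delta<\infty .
\]
\end{theorem}

This is a consequence of the following two-sided estimate. Both results are proved in Section \ref{sec:quantiles}.

\begin{theorem}\label{thm:quantiles}
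There is a universal constant $C$ with the following property. Let $\mu\lc\nu$ in $\PP_2(\R)$, with $\mu$ not a Dirac measure and $D>0$ on $(0,1)$. Let $\alpha$ be the Bass measure of a Bass martingale from $\mu$ to $\nu$, and put $R(\delta)\coloneqq Q_{\alpha\ast\gamma}(1-\delta)-Q_{\alpha\ast\gamma}(\delta)$. Then there is $\delta_0=\delta_0(\mu,\nu)>0$ such that
\begin{equation}\label{eq:twosided}
C^{-1}R(2\delta)\le\ell(\delta)\le C\,R(\delta/4),\qquad 0<\delta<\delta_0 .
\end{equation}
In particular, for every $0<\kappa<\infty$, the measure $\alpha$ has a finite moment of order $\kappa$ if and only if $\int_0^{1/2}\ell(\delta)^\kappa\,d\delta<\infty$.
\end{theorem}

Section \ref{sec:cor} contains two consequences which are easy to apply.

\begin{corollary}[Integral test]\label{cor:test}
For $\mu,\nu$ as in Theorem \ref{thm:quantiles}, the Bass functional has a minimizer if
\[
\mathcal I\coloneqq\int_{(0,1)}\frac{\min(u,1-u)^2}{D(u)}\,dQ_\mu(u)<\infty .
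\]
This condition is also necessary if $Q_\mu$ is locally absolutely continuous and there is $\Lambda<\infty$ such that $Q_\mu'$ and $D$ each vary by a factor of at most $\Lambda$ on each of the intervals $[2^{-k-1},2^{-k}]$ and $[1-2^{-k},1-2^{-k-1}]$, $k\ge1$.
\end{corollary}

For example, let $\mu$ be uniform on $[0,1]$ and $D(u)=c\,u^\beta(1-u)^\beta$, with $\beta\ge2$ and $c>0$ small. Then $\nu$ has a continuous positive density on $[0,1]$, and a minimizer exists if and only if $\beta<3$.

\begin{corollary}[Comparison principle]\label{cor:comp}
Let $\tilde\mu\lc\mu\lc\nu\lc\tilde\nu$ in $\PP_2(\R)$. If the Bass functional of $(\mu,\nu)$ has a minimizer, then so does that of $(\tilde\mu,\tilde\nu)$.
\end{corollary}

We turn to general $d$. Here attainment is characterized by the way the value \eqref{eq:P} depends on the initial marginal.

\begin{theorem}\label{thm:slope}
Let $\mu\lc\nu$ in $\PP_2(\Rd)$, with $\nu$ not a Dirac measure. The Bass functional has a minimizer if and only if
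\[
S\coloneqq\limsup_{\substack{\W_2(\rho,\mu)\to0\\ \rho\lc\nu,\ \rho\ne\mu}}\frac{\big(P(\rho,\nu)-P(\mu,\nu)\big)^+}{\W_2(\rho,\mu)}<\infty .
\]
In this case $S^2$ is the least second moment of a minimizer.
\end{theorem}

This criterion is not explicit. One would prefer a condition that, like Theorem \ref{thm:main}, uses only the affine geometry of the convex order. Our last result shows that no such condition exists when $d\ge2$.

\begin{theorem}\label{thm:nogo}
For every $d\ge2$ there are compactly supported $\mu,\nu$ on $\Rd$ and an invertible linear map $T$ with
\[
T(\mu)=\mu\lc T(\nu)\lc\nu,
\]
such that the Bass functional of $(T(\mu),T(\nu))$ has a minimizer and that of $(\mu,\nu)$ has none. For both pairs stretched Brownian motion is a Bass martingale. Its Bass measure has finite moments of all orders for the first pair, and of no positive order for the second.
\end{theorem}

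In particular, Corollary \ref{cor:comp} holds only for $d=1$. Moreover, the two pairs have the same images under linear functionals, up to relabelling the functionals. So attainment is not equivalent to attainment for all one-dimensional projections. Theorems \ref{thm:slope} and \ref{thm:nogo} are proved in Section \ref{sec:higher}.

\subsection{Related literature}

Existence of Bass martingales is governed by irreducibility, a notion going back to \cite{BJ}. It was established on the line in \cite{BBHK}, in $\Rd$ in \cite{BBST}, and under weaker moment assumptions in \cite{HJLOP,AM2}. Beiglb\"ock, Hasenbichler and Pammer \cite{BHP} discovered that for $d\ge2$ a Bass martingale need not be optimal, although it is when its Bass measure has a finite second moment. This gives a further reason to ask when that moment is finite.

\smallskip

The general sufficient conditions for attainment that we know of force the Bass measure to have bounded support. Backhoff-Veraguas, Pammer and Schachermayer \cite{BPS} obtain a minimizer for irreducible, compactly supported marginals when $\supp\mu$ lies in the interior of the convex hull of $\supp\nu$. Compactness of $\supp\nu$ can be dropped \cite[Section 2]{BHP}. The Bass functional and its minimizer are also the subject of the thesis \cite{Zl}.

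\smallskip

The closest work is that of Acciaio and Marini \cite{AM1,AM2}, from whom we take the description of the one-dimensional problem by the curves $K_\mu$ and $K_\nu$. In \cite{AM2} they characterize when the Bass measure has compact support and bound the diameter of the support from below, for general reference measures. To our knowledge, no characterization of finite moments and no two-sided tail estimate was available. Cutting a convex potential by straight lines is familiar from the Chacon--Walsh embedding \cite{CW}. The proof of Theorem \ref{thm:slope} combines the $L^2$-lift of \cite{BPS} with the usual criterion for a concave function to have a supergradient.

{\small\tableofcontents}

\section{Preliminaries}

\noindent We write $\varphi$ for the standard Gaussian density on $\R$ and $\tail(x)\coloneqq\int_x^\infty\varphi$. The letter $C$ denotes universal constants, which may change from line to line. We shall use
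\begin{equation}\label{eq:tail}
C^{-1}e^{-2x^2/3}\le\tail(x)\le\tfrac12e^{-x^2/2},\qquad x\ge0 .
\end{equation}

\subsection{Structure of optimizers}

A pair $\mu\lc\nu$ is \emph{irreducible} if every product of a set of positive $\mu$-measure and a set of positive $\nu$-measure is charged by some martingale coupling of $\mu$ and $\nu$. We need the following known facts.

\begin{theorem}\label{thm:known}
Let $\mu\lc\nu$ in $\PP_2(\Rd)$.
\begin{enumerate}[label=(\arabic*)]
\item\label{k1} If a Bass martingale from $\mu$ to $\nu$ exists, then $(\mu,\nu)$ is irreducible. If $(\mu,\nu)$ is irreducible, then stretched Brownian motion is a Bass martingale \cite[Theorem 1.3, Remark D.3]{BBST}.
\item\label{k2} If $d=1$ and $D>0$ on $(0,1)$, then a Bass martingale from $\mu$ to $\nu$ exists \cite[Theorem 1.1, Section 2.1]{AM2}.
\item\label{k3} Suppose that $\supp\nu$ affinely spans $\Rd$ and that $(v,\alpha)$ satisfies \eqref{eq:bass}. Then $\nabla v\ast\gamma=\nabla(v\ast\gamma)$ is injective on $\Rd$. If the convex conjugate $v^\ast$ is $\nu$-integrable, or if $\alpha\in\PP_2(\Rd)$, then the Bass martingale is stretched Brownian motion \cite[Propositions 2.1, 2.2]{BHP}.
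\end{enumerate}
\end{theorem}

Since Bass martingales with given marginals need not be unique \cite{BHP}, we record the standard uniqueness statement that remains valid.

\begin{lemma}\label{lem:unique}
Suppose that $\supp\nu$ affinely spans $\Rd$, and that $(v,\alpha)$ and $(\tilde v,\tilde\alpha)$ both represent stretched Brownian motion from $\mu$ to $\nu$. Then there is $c\in\Rd$ such that $\nabla\tilde v=\nabla v(\,\cdot+c)$ a.e.\ and $\tilde\alpha$ is the translate of $\alpha$ by $-c$.
\end{lemma}

\begin{proof}
For $\mu$-a.e.\ $x$, the law of $M_1$ given $M_0=x$ is the image of $\gamma$ under $\nabla v(\,\cdot+(\nabla v\ast\gamma)^{-1}(x))$, and the same holds for $\tilde v$. Uniqueness of the Brenier map, applied at one such $x$, gives $c$. The claim about $\tilde\alpha$ follows from \eqref{eq:bass} and the injectivity of $\nabla v\ast\gamma$.
\end{proof}

\subsection{Long intervals}

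From here to the end of Section \ref{sec:cor} we take $d=1$. Unless stated otherwise, $\mu$ and $\nu$ are as in Theorem \ref{thm:quantiles}. For $I=(a,b)$ and $u\in I$, integration by parts gives
\begin{equation}\label{eq:green}
c_I(u)-K_\nu(u)=\int_Ig_I(u,s)\,dQ_\nu(s),\qquad g_I(u,s)\coloneqq\frac{(u\wedge s-a)(b-u\vee s)}{b-a}.
\end{equation}

\begin{lemma}\label{lem:long}
Let $I=(a,b)$ be long.
\begin{enumerate}[label=(\arabic*)]
\item\label{l1} We have $\min_{[a,b]}D\le\frac14|I|\osc(I)$. Hence $\osc(I)>0$ and $\omega(I)^2\ge\log4>1$.
\item\label{l2} Every interval $J\supseteq I$ is long, and $\omega(J)\ge\omega(I)$.
\item\label{l3} If $K$ is convex and $K_\nu\le K\le K_\mu$, then $K'(a+)\le c_I'\le K'(b-)$.
\end{enumerate}
Moreover, fix $\rho\in\PP_2(\R)$. For all small $\delta$ the interval $J_\delta$ is long and
\begin{equation}\label{eq:small}
\log\tfrac1\delta\le3\,\omega(J_\delta)^2,\qquad Q_\rho(1-\tfrac\delta2)-Q_\rho(\tfrac\delta2)\le\tfrac1\delta\osc(J_\delta).
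\end{equation}
\end{lemma}

\begin{proof}
Choose $u$ with $c_I(u)\ge K_\mu(u)$. As $D>0$, we have $a<u<b$. Part \ref{l1} follows from \eqref{eq:green} and $g_I\le|I|/4$. Part \ref{l2} holds because $c_J\ge c_I$ on $I$. For \ref{l3}, note that $K-c_I$ is nonnegative at $a$ and $b$ and nonpositive at $u$.

Since $\mu$ is not a Dirac measure, $K_\mu(\frac12)<\frac12K_\mu(1)=\lim_{\delta\to0}c_{J_\delta}(\frac12)$. So $J_\delta$ is long for small $\delta$, and $\osc(J_\delta)$ is bounded away from zero as $\delta\to0$. Square-integrability of the quantile functions gives $D(\delta)=O(\delta^{1/2})$ and $Q_\rho(1-\frac\delta2)-Q_\rho(\frac\delta2)=O(\delta^{-1/2})$. This proves \eqref{eq:small}.
\end{proof}

\subsection{A formula for the gap}

Fix $(v,\alpha)$ satisfying \eqref{eq:bass}. Let $F$ be the right derivative of $v$ and $f\coloneqq F\ast\gamma$. Since $F$ is square-integrable under some translate of $\gamma$, the function $f$ is finite and smooth. Let $A$ and $H$ be the distribution functions of $\alpha$ and $\alpha\ast\gamma$, and put
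\[
p(t)\coloneqq H'(t)=\int\varphi(t-s)\,\alpha(ds),\qquad q(t)\coloneqq f'(t)=\int\varphi(t-s)\,dF(s).
\]
Both functions are positive. With $z\coloneqq Q_\alpha$ and $w\coloneqq H^{-1}$, the identities \eqref{eq:bass} read
\[
Q_\mu=f\circ z,\qquad Q_\nu=F\circ w .
\]
Take $U$ uniform on $(0,1)$ and an independent $\Gamma\sim\gamma$, and set
\[
Z\coloneqq z(U),\quad W\coloneqq Z+\Gamma,\quad V\coloneqq H(W),\quad X\coloneqq f(Z),\quad Y\coloneqq F(W).
\]
Then $V$ is uniform, $X=Q_\mu(U)$, $Y=Q_\nu(V)$ and $\E[Y\,|\,U]=X$. For $u,s\in(0,1)$ define
\[
G(u,s)\coloneqq\min\big\{\Prob[U\le u,V>s],\ \Prob[U>u,V\le s]\big\}.
\]
The first probability minus the second equals $u-s$. Therefore
\begin{equation}\label{eq:G}
G(u,s)=\begin{cases}\int_0^u\tail\big(w(s)-z(y)\big)\,dy,&u\le s,\\[3pt] \int_u^1\tail\big(z(y)-w(s)\big)\,dy,&u\ge s.\end{cases}
\end{equation}

The first assertion of the next lemma is a form of Hoeffding's covariance identity. The second says that the length of a long interval is at least the mass crossing either of its endpoints.

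\begin{lemma}\label{lem:gap}
For $0<u<1$ we have
\begin{equation}\label{eq:gap}
D(u)=\int_{(0,1)}G(u,s)\,dQ_\nu(s).
\end{equation}
If $I=(a,b)$ is long, then $|I|\ge\max\{G(a,a),G(b,b)\}$.
\end{lemma}

\begin{proof}
We have $K_\mu(u)=\E[Y;U\le u]$ and $K_\nu(u)=\E[Y;V\le u]$, and the two events have the same probability. Hence
\[
D(u)=\E[Y-Q_\nu(u);\,U\le u<V]+\E[Q_\nu(u)-Y;\,V\le u<U].
\]
Writing the increments of $Q_\nu$ as integrals and using Tonelli's theorem gives \eqref{eq:gap}.

Let $u,s\in I$. If $u\le s$, then $G(u,s)\ge\Prob[U\le a,V>s]\ge G(a,a)-(s-a)$. If $u\ge s$, then $G(u,s)\ge\Prob[U>u,V\le a]\ge G(a,a)-(u-a)$. So $G(a,a)>|I|$ would imply $G(u,s)>b-u\vee s\ge g_I(u,s)$ on $I\times I$. In the same way, $G(b,b)>|I|$ would imply $G(u,s)>u\wedge s-a\ge g_I(u,s)$. In either case \eqref{eq:green}, \eqref{eq:gap} and $\osc(I)>0$ give $K_\mu>c_I$ on $I$. This is impossible if $I$ is long.
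\end{proof}

\section{The quantiles of the Bass measure}\label{sec:quantiles}

\noindent In this section we prove Theorems \ref{thm:quantiles} and \ref{thm:main}. Lemmas \ref{lem:three} and \ref{lem:upper} give the second inequality of \eqref{eq:twosided}. Lemmas \ref{lem:gauss}--\ref{lem:lower} give the first.

For $J=(a,b)$ put
\[
L(J)\coloneqq z(b)-z(a)+w(b)-w(a),\qquad \Delta(J)\coloneqq\max\{w(b)-z(a),\,z(b)-w(a)\}.
\]
For $s,y\in[a,b]$, the differences $w(s)-z(y)$ lie in an interval of length $L(J)$, and their largest absolute value is $\Delta(J)$. Let $\eta(J)\coloneqq\tail(\Delta(J))$. By \eqref{eq:G}, for $u,s\in[a,b]$ we have $G(u,s)\ge\eta(J)(u-a)$ if $u\le s$, and $G(u,s)\ge\eta(J)(b-u)$ if $u\ge s$. Lemma \ref{lem:gap} now yields
\begin{align}
D(u)&\ge\eta(J)\min(u-a,b-u)\osc(J)&&\text{for }u\in J,\label{eq:Dlow}\\
|I|&\ge\tfrac12\eta(J)|J|&&\text{for every long }I\subseteq J.\label{eq:Ilow}
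\end{align}

\begin{lemma}\label{lem:three}
If $J$ contains disjoint long intervals $I_1,I_2,I_3$, listed from left to right, then $\omega(I_2)\le C(1+L(J))$. There is a universal $N$ such that $L(J)>1$ whenever $J$ contains $N$ disjoint long intervals.
\end{lemma}

\begin{proof}
Write $J=(a,b)$ and $I_j=(a_j,b_j)$, and drop $J$ from the notation $L,\Delta,\eta$. We first show that
\begin{equation}\label{eq:offset}
\Delta\le C(1+L).
\end{equation}
We may assume $\Delta>L$. Put $\tau\coloneqq\tail(\Delta-L)$.

Suppose that $\Delta=w(b)-z(a)$. Then $w(s)-z(y)\ge\Delta-L$ for all $s,y\in[a,b]$. By Lemma \ref{lem:gap} and the second line of \eqref{eq:G},
\[
b_j-a_j\ge G(a_j,a_j)\ge(1-\tau)(b-a_j),\qquad\text{so that}\qquad b-b_j\le\tau(b-a_j).
\]
Using this for $j=2$ and $j=1$ gives $|I_3|\le b-b_2\le\tau(b-b_1)\le\tau^2|J|$. If instead $\Delta=z(b)-w(a)$, the same argument with $G(b_j,b_j)$ gives $|I_1|\le\tau^2|J|$.

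In both cases \eqref{eq:Ilow} shows that $\tail(\Delta)\le2\,\tail(\Delta-L)^2$. By \eqref{eq:tail} we get $(\Delta-L)^2\le\frac23\Delta^2+C$, and \eqref{eq:offset} follows.

By \eqref{eq:Ilow} for $I_1$ and $I_3$, the interval $I_2$ has distance at least $\frac12\eta|J|$ from the endpoints of $J$. Thus \eqref{eq:Dlow} gives $D\ge\frac12\eta^2|J|\osc(J)$ on $[a_2,b_2]$, and
\[
\omega(I_2)^2\le\log(2/\eta^2)\le C(1+\Delta^2)\le C(1+L)^2 .
\]
Finally, if $L\le1$, then \eqref{eq:offset} bounds $\eta$ from below by a universal constant. By \eqref{eq:Ilow}, $J$ contains at most $2/\eta$ disjoint long intervals.
\end{proof}

\begin{lemma}\label{lem:upper}
For $0<\delta<\frac12$ we have $\ell(\delta)\le C\,R(\delta/4)$.
\end{lemma}

\begin{proof}
Write $R\coloneqq R(\delta/4)$. Since $\Gamma$ is symmetric and independent of $Z$, we have $w(\frac u2)\le z(u)\le w(\frac{1+u}2)$ for $0<u<1$. Hence $\Delta(J_{\delta/2})\le R$ and $L(J_{\delta/2})\le2R$. An interval of length $R$ has $(\alpha\ast\gamma)$-measure at most $1-2\tail(R/2)$, so $\tail(R/2)\le\delta/4$. This implies $R\ge1$ and $\log(2/\delta)\le CR^2$.

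Let $I_j=(a_j,b_j)$, $1\le j\le n$, be disjoint long intervals in $J_\delta$, listed from left to right. By Lemma \ref{lem:long}\ref{l2} and by \eqref{eq:Dlow} for $J_{\delta/2}$,
\[
\max\{\omega(I_1),\omega(I_n)\}^2\le\omega(J_\delta)^2\le\log\frac{2}{\delta\,\tail(R)}\le CR^2 .
\]
Grouping the intervals into blocks of $N$ consecutive ones, we obtain $n\le N(1+2R)$ from Lemma \ref{lem:three}. The intervals $(a_{j-1},b_{j+1})$ split into three disjoint families, so the same lemma gives
\[
\sum_{j=2}^{n-1}\omega(I_j)\le C\sum_{j=2}^{n-1}\big(1+L((a_{j-1},b_{j+1}))\big)\le C(n+6R)\le CR.\qedhere
\]
\end{proof}

For the reverse inequality we have to produce long intervals. The main tool is \eqref{eq:pq} below. It converts upper bounds on $p$ and $q$ into lower bounds.

\begin{lemma}\label{lem:gauss}
Put $e_{s,t}\coloneqq e^{-(s-t)^2/2}$. For $s\ge t$,
\begin{equation}\label{eq:cross}
\begin{gathered}
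\Prob[Z\le t,W>s]\le2e_{s,t}\,p(t),\qquad f(t)-F(s)\le2e_{s,t}\,q(s),\\
\E[(Y-F(s))^+;Z\le t]\le\pi e_{s,t}\,p(t)q(s).
\end{gathered}
\end{equation}
For $s\le t$ the same three bounds hold for $\Prob[Z>t,W\le s]$, $F(s)-f(t)$ and $\E[(F(s)-Y)^+;Z>t]$, respectively. Furthermore, for all $t\in\R$,
\begin{gather}
p(t)\le H(t+1)-H(t-1),\qquad q(t)\le f(t+1)-f(t-1),\label{eq:mean}\\
D(A(t))\le\pi\,p(t)\,q(t).\label{eq:pq}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:tail} we have $\tail(x+y)\le\pi\varphi(x)\varphi(y)$ for $x,y\ge0$. For $s\ge t$ this gives
\begin{equation}\label{eq:cross2}
\Prob[Z\le t,W>s]=\int_{(-\infty,t]}\tail(s-y)\,\alpha(dy)\le\pi\varphi(s-t)\,p(t)
\end{equation}
and
\[
f(t)-F(s)\le\int_{(s,\infty)}\tail(y-t)\,dF(y)\le\pi\varphi(s-t)\,q(s).
\]
As $\pi\varphi(s-t)\le2e_{s,t}$, the first two bounds follow. The expectation in \eqref{eq:cross} equals $\int_{(s,\infty)}\Prob[Z\le t,W>y]\,dF(y)$. It is bounded using \eqref{eq:cross2} and $\varphi(y-t)\le e_{s,t}\varphi(y-s)$ for $y\ge s$. The case $s\le t$ is symmetric.

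The inequalities \eqref{eq:mean} follow from
\[
\int_{-1}^1\varphi(x+y)\,dy=\varphi(x)\int_{-1}^1\cosh(xy)e^{-y^2/2}\,dy\ge\varphi(x).
\]
For \eqref{eq:pq} we may assume $0<A(t)<1$. The events $\{U\le A(t)\}$ and $\{Z\le t\}$ agree a.s. So \eqref{eq:cross2} and its mirror image give $G(A(t),H(s))\le\pi\varphi(s-t)p(t)$ for all $s$. Integrate against $dF(s)$ and use \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:key}
Let $I=(a,b)\subseteq J=(a',b')$, and let $m\coloneqq|J|$, $h>0$ and $0<\varepsilon\le\frac14$. Assume that
\[
\min(a-a',b'-b)\ge\varepsilon m,\qquad Q_\mu(b'-)-Q_\mu(a')\le h,\qquad D\ge\varepsilon mh\ \text{ on }J .
\]
If $I$ does not contain the closure of a long interval, then
\[
w(b)-w(a)\le10r,\qquad\text{where }r\coloneqq\sqrt{8\log(100/\varepsilon)} .
\]
\end{lemma}

\begin{proof}
Put $\tau\coloneqq e^{-r^2/8}=\varepsilon/100$ and note that $r>6$. Suppose that $w(b)-w(a)>10r$. After a translation of $(v,\alpha)$ we have $[-5r,5r]\subseteq(w(a),w(b))$. The points $s_\pm\coloneqq H(\pm3r)$ lie in $I$. We reach a contradiction by showing that $(s_-,s_+)$ is long.

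\smallskip
\emph{Step 1: bounds on $p$ and $q$.} Let $|t|\le4r$. By \eqref{eq:mean} we have $p(t)\le m$, and then Lemma \ref{lem:gauss} gives
\[
a'<H(t-r)-2m\tau^4\le A(t)\le H(t+r)+2m\tau^4<b'.
\]
Hence $z(a')\le t\le z(b'-)$, and so $f(4r)-f(-4r)\le h$. By \eqref{eq:mean}, $q\le h$ on $[-3r,3r]$. Since $A(t)\in J$, the inequality \eqref{eq:pq} gives $\pi pq\ge\varepsilon mh$ there. Altogether,
\begin{equation}\label{eq:harnack}
\varepsilon m/\pi\le p\le m,\qquad\varepsilon h/\pi\le q\le h\qquad\text{on }[-3r,3r].
\end{equation}

\smallskip
\emph{Step 2: $\alpha$ has mass on both sides of $0$.} If $|y-r|>r/2$, then $\varphi(r-y)\le\tau\varphi(\frac r2-y)+\tau\varphi(\frac{3r}2-y)$. Thus $p(r)\le\alpha([\frac r2,\frac{3r}2])+2\tau m$. By \eqref{eq:harnack} and the same argument at $-r$,
\begin{equation}\label{eq:mass}
\alpha([\tfrac r2,\tfrac{3r}2])\ge\varepsilon m/4,\qquad\alpha([-\tfrac{3r}2,-\tfrac r2])\ge\varepsilon m/4 .
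\end{equation}
Put $u\coloneqq A(0)$. Lemma \ref{lem:gauss} and \eqref{eq:mass} give
\[
s_-\le A(-2r)+2m\tau^4<u<A(2r)-2m\tau^4\le s_+ .
\]

\smallskip
\emph{Step 3: a tangent to $K_\mu$.} Let $x\coloneqq f(0)$ and $\lambda(s)\coloneqq K_\mu(u)+x(s-u)$. Using $\E[Y\,|\,Z]=X$ we find
\begin{align*}
K_\nu(s_+)-\lambda(s_+)&=\E[Y-x;\,W\le3r]-\E[Y-x;\,Z\le0]\\
&=\E[X-x;\,0<Z\le2r]-E_1-E_2,
\end{align*}
where
\[
E_1\coloneqq\E[x-Y;\,Z>2r,W\le3r],\qquad E_2\coloneqq\E[Y-x;\,Z\le2r,W>3r].
\]
By \eqref{eq:harnack} and \eqref{eq:mass},
\[
\E[X-x;\,0<Z\le2r]\ge\big(f(\tfrac r2)-f(0)\big)\,\varepsilon m/4\ge\varepsilon^2mh/5 .
\]
We bound $E_1$ and $E_2$ by Lemma \ref{lem:gauss}. We have $x-F(r)\le2h\tau^4$, and the event in $E_1$ has probability at most $\Prob[Z>2r,W\le2r]+m\le3m$. Therefore
\[
E_1\le6mh\tau^4+\E[(F(r)-Y)^+;Z>2r]\le10mh\tau^4 .
\]
Next, $F(3r)-x\le2q(3r)+f(3r)-f(0)\le3h$, and the event in $E_2$ has probability at most $2m\tau^4$. Therefore
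\[
E_2\le6mh\tau^4+\E[(Y-F(3r))^+;Z\le2r]\le10mh\tau^4 .
\]
As $20\tau^4<\varepsilon^2/5$, we obtain $K_\nu(s_+)>\lambda(s_+)$. On the other side,
\begin{multline*}
K_\nu(s_-)-\lambda(s_-)=\E[x-X;\,-2r<Z\le0]\\
-\E[Y-x;\,Z\le-2r,W>-3r]-\E[x-Y;\,Z>-2r,W\le-3r],
\end{multline*}
and the mirror images of the three estimates show that this is positive too. Hence the chord of $K_\nu$ over $(s_-,s_+)$ lies above $\lambda$. At $u$ it exceeds $K_\mu(u)$, so $(s_-,s_+)$ is long.
\end{proof}

\begin{lemma}\label{lem:lower}
For all small $\delta$ we have $R(\delta)\le C\,\ell(\delta/2)$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $J_\delta$ is long and \eqref{eq:small} holds with $\rho=\mu$. We partition $J_\delta$ from the left, starting with $a_0\coloneqq\delta$. If $(a_{j-1},1-\delta)$ is long, let $a_j$ be the least $b$ for which $(a_{j-1},b)$ is long. Otherwise let $a_j\coloneqq1-\delta$. By Lemma \ref{lem:long}\ref{l1}, the lengths of the long subintervals of $J_\delta$ are bounded away from zero. So the least $b$ exists by continuity, and the procedure stops at some $a_n=1-\delta$. The intervals $I_j\coloneqq(a_{j-1},a_j)$ are long for $j<n$. By Lemma \ref{lem:long}\ref{l2}, no $I_j$ contains the closure of a long interval.

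Let $3\le j\le n-3$ and $I_j^+\coloneqq(a_{j-3},a_{j+2})$. We apply Lemma \ref{lem:key} to $I_j$ with
\[
J=(a_{j-2},a_{j+1}),\qquad h=\osc(I_j^+),\qquad\varepsilon=\exp(-\omega(I_j^+)^2).
\]
The infimum of $D$ on $I_j^+$ is $\varepsilon|I_j^+|h$, which gives the third hypothesis. By Lemma \ref{lem:long}\ref{l1} this infimum is at most $|I_{j\pm1}|h$, which gives the first. Lemma \ref{lem:long}\ref{l3} for $I_{j\pm2}$ shows that $Q_\mu(a_{j+1})\le Q_\nu(a_{j+2}-)$ and $Q_\mu(a_{j-2})\ge Q_\nu(a_{j-3})$, which gives the second. Hence $w(a_j)-w(a_{j-1})\le C\omega(I_j^+)$. The intervals $I_j^+$ split into five disjoint families, so these increments sum to at most $C\ell(\delta)$.

At most five indices remain. For each of them we apply Lemma \ref{lem:key} to $I_j$ with
\[
J=J_{\delta/2},\qquad h=\osc(J)/\delta,\qquad\varepsilon=\delta\exp(-\omega(J)^2)\le\delta/4 .
\]
The hypotheses hold by \eqref{eq:small}, which also gives $\log(1/\varepsilon)\le4\omega(J)^2$. Thus $w(a_j)-w(a_{j-1})\le C\omega(J_{\delta/2})\le C\ell(\delta/2)$. Summing over all $j$ proves the lemma.
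\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantiles}]
Lemmas \ref{lem:upper} and \ref{lem:lower} give \eqref{eq:twosided}. The functions $\ell$ and $R$ are finite and nonincreasing, so $\int\ell^\kappa<\infty$ if and only if $\int R^\kappa<\infty$. The latter means $\E|W|^\kappa<\infty$, which is equivalent to $\E|Z|^\kappa<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\V$ has a minimizer $\alpha$. By Theorem \ref{thm:BST} it is a Bass measure. The proof of \eqref{eq:gap} did not use the positivity of $D$. Since $G>0$ and $Q_\nu$ is not constant, that formula shows that $D>0$ on $(0,1)$. Theorem \ref{thm:quantiles} then gives $\int\ell^2<\infty$.

Conversely, suppose that both conditions hold. A Bass martingale exists by Theorem \ref{thm:known}\ref{k2}. Its Bass measure lies in $\PP_2(\R)$ by Theorem \ref{thm:quantiles}, and it minimizes $\V$ by Theorem \ref{thm:BST}.
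\end{proof}

\section{An integral test and a comparison principle}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Suppose that $\mathcal I<\infty$. Take a solution $(v,\alpha)$ of \eqref{eq:bass}, translated so that $0$ is a median of $\alpha$, and put $\chi\coloneqq\min(A,1-A)$. Since $Q_\mu=f\circ z$, the measure $dQ_\mu$ is the image under $A$ of the measure $q(t)\,dt$ on $\{0<A<1\}$. Hence \eqref{eq:pq} gives $\int\chi^2/p\,dt\le\pi\mathcal I$. Let $\sigma_n$ be the $L^2$-norm of $|Z|\wedge n$. Then
\[
\int_{-n}^nt^2p(t)\,dt\le\E[(|W|\wedge n)^2]\le(\sigma_n+1)^2,
\]
and the Cauchy--Schwarz inequality yields
\[
\sigma_n^2=2\int_{-n}^n|t|\,\chi(t)\,dt\le2(\sigma_n+1)\sqrt{\pi\mathcal I}.
\]
So $(\sigma_n)$ is bounded. Thus $\alpha\in\PP_2(\R)$, and $\alpha$ is a minimizer.

For the converse, let $E$ be one of the dyadic intervals in the statement. Define $n_E\ge0$ by
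\[
n_E^2\coloneqq\frac{|E|^2\operatorname*{ess\,inf}_EQ_\mu'}{8\max_ED}.
\]
Suppose that $n_E\ge1$, and take a subinterval of $E$ of length $|E|/n_E$. At its midpoint the chord of $K_\mu$ exceeds $K_\mu$ by at least $\max_ED$. The chord of $K_\nu$ lies below that of $K_\mu$ by at most $\max_ED$, so the subinterval is long. As all weights exceed $1$, we get $n_E\le1+\ell(|E|)$, which is also true if $n_E<1$. The contribution of $E$ to $\mathcal I$ is at most $32\Lambda^2|E|\,n_E^2$. If a minimizer exists, these contributions are summable by Theorem \ref{thm:main} and the monotonicity of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
We may assume that $\tilde\mu$, and hence $\mu$, is not a Dirac measure. A tilde marks the objects belonging to $(\tilde\mu,\tilde\nu)$. We have $K_{\tilde\nu}\le K_\nu\le K_\mu\le K_{\tilde\mu}$. Thus $\tilde D\ge D>0$ on $(0,1)$, and an interval that is long for $(\tilde\mu,\tilde\nu)$ is long for $(\mu,\nu)$.

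Let $I_j=(a_j,b_j)\subseteq J_\delta$, $1\le j\le n$, be disjoint and long for $(\tilde\mu,\tilde\nu)$, listed from left to right. For $1<j<n$, apply Lemma \ref{lem:long}\ref{l3} to this pair on $I_{j\pm1}$, with $K=K_{\tilde\nu}$ and with $K=K_\nu$. We obtain
\[
Q_\nu(a_{j-1})\le Q_{\tilde\nu}(a_j),\qquad Q_{\tilde\nu}(b_j-)\le Q_\nu(b_{j+1}-).
\]
Hence $\tilde\omega(I_j)\le\omega((a_{j-1},b_{j+1}))$, and these terms sum to at most $3\ell(\delta)$. For $j\in\{1,n\}$ and small $\delta$, the estimates \eqref{eq:small} with $\rho=\tilde\nu$ give
\[
\tilde\omega(I_j)^2\le\tilde\omega(J_\delta)^2\le\omega(J_\delta)^2+\log\tfrac1\delta\le4\ell(\delta)^2 .
\]
So $\tilde\ell(\delta)\le7\ell(\delta)$ for small $\delta$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Attainment in arbitrary dimension}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $\alpha$ be a minimizer and $\rho\lc\nu$. Theorem \ref{thm:BST}, applied to $(\rho,\nu)$ and to $(\mu,\nu)$, gives
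\[
P(\rho,\nu)-P(\mu,\nu)\le\MCov(\alpha,\mu)-\MCov(\alpha,\rho)\le\Big(\int|x|^2\,d\alpha\Big)^{1/2}\W_2(\rho,\mu).
\]
Hence $S^2\le\int|x|^2\,d\alpha$. It remains to construct a minimizer with second moment at most $S^2$, assuming $S<\infty$.

We work in $L^2=L^2([0,1];\Rd)$. The set $\mathcal C\coloneqq\{\xi\in L^2\colon\Law(\xi)\lc\nu\}$ is convex. For $\xi\in\mathcal C$ put $\Psi(\xi)\coloneqq P(\Law(\xi),\nu)$. For every $\alpha\in\PP_2(\Rd)$, the supremum of $\E\langle\zeta,\xi\rangle$ over $\zeta\in L^2$ with law $\alpha$ equals $\MCov(\alpha,\Law(\xi))$. Indeed, this is clear for simple $\xi$, and both sides are continuous in $\xi$. By Theorem \ref{thm:BST},
\[
\Psi(\xi)=\inf_{\zeta\in L^2}\Big(\MCov(\Law(\zeta)\ast\gamma,\nu)-\E\langle\zeta,\xi\rangle\Big),
\]
so $\Psi$ is concave. Fix $\xi_0\in L^2$ with law $\mu$. For $\xi\in\mathcal C$, concavity and the definition of $S$ give
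\[
\Psi(\xi)-\Psi(\xi_0)\le\limsup_{t\downarrow0}\frac{\Psi(\xi_0+t(\xi-\xi_0))-\Psi(\xi_0)}t\le S\,\|\xi-\xi_0\| .
\]
By the Hahn--Banach theorem there is $\zeta\in L^2$ with $\|\zeta\|\le S$ and
\begin{equation}\label{eq:super}
\Psi(\xi)+\E\langle\zeta,\xi\rangle\le\Psi(\xi_0)+\E\langle\zeta,\xi_0\rangle,\qquad\xi\in\mathcal C .
\end{equation}
Let $\alpha\coloneqq\Law(\zeta)$, and let $\nabla v$ be the Brenier map from $\alpha\ast\gamma$ to $\nu$. Put $\xi\coloneqq(\nabla v\ast\gamma)(\zeta)$, which lies in $\mathcal C$. The Bass martingale given by $(v,\alpha)$ runs from $\Law(\xi)$ to $\nu$. Its value in \eqref{eq:P} is $\E\langle\Gamma,\nabla v(\zeta+\Gamma)\rangle$, with $\Gamma\sim\gamma$ independent of $\zeta$. This value is at most $\Psi(\xi)$. By \eqref{eq:super},
\[
\MCov(\alpha\ast\gamma,\nu)=\E\langle\zeta,\xi\rangle+\E\langle\Gamma,\nabla v(\zeta+\Gamma)\rangle\le P(\mu,\nu)+\MCov(\alpha,\mu).
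\]
Thus $\V(\alpha)\le P(\mu,\nu)$, and $\alpha$ is a minimizer.
\end{proof}

In the example for Theorem \ref{thm:nogo}, the measure $\nu$ has an atom at the apex of a parabola, and the potential is constant on a half-strip. A horizontal contraction of $\nu$ forces this half-strip to widen. We shall see that increasing its half-width from $1$ to $4$ changes the tail of the Bass measure completely.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
We first take $d=2$ and write $\Gamma=(\Gamma_1,\Gamma_2)\sim\gamma$.

\smallskip
\emph{Step 1: the pair $(\mu,\nu)$.} Let $\theta_0\coloneqq1$, $\theta_k\coloneqq\exp(-\theta_{k-1}^{-2})$ and $\Theta\coloneqq\{0,\theta_0,\theta_1,\dots\}$. Let $(m_k)_{k\ge1}$ be the probability weights proportional to $\exp(-1/\theta_{k-1})$. Put
\[
v(y)\coloneqq\max_{\theta\in\Theta}\big(\theta(|y_1|-1)-\theta^2y_2\big),\qquad\alpha\coloneqq\sum_{k\ge1}m_k\,\delta_{(0,1/\theta_k)},
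\]
and define $\mu,\nu$ by \eqref{eq:bass}. For a.e.\ $y$ we have $\nabla v(y)=(\theta\operatorname{sgn}y_1,-\theta^2)$, where $\theta=\theta(y)$ is the maximizer. So $\nu$ is concentrated on the points $(\pm\theta,-\theta^2)$, $\theta\in\Theta$, and is invariant under the reflection $\varsigma(y)\coloneqq(-y_1,y_2)$. The function $v$ vanishes on $[-1,1]\times[0,\infty)$ but is not constant. Hence $\beta\coloneqq\nu(\{0\})\in(0,1)$, and $\supp\nu$ affinely spans $\R^2$.

We have $0\le v^\ast\le1$ on $\supp\nu$. By Theorem \ref{thm:known}\ref{k3}, the pair $(v,\alpha)$ represents stretched Brownian motion. Since $m_k\theta_k^{-\kappa}\to\infty$ for every $\kappa>0$, the measure $\alpha$ has no finite moment of positive order. A minimizer of $\V$ would be a translate of $\alpha$, by Theorem \ref{thm:BST}, Theorem \ref{thm:known}\ref{k3} and Lemma \ref{lem:unique}. So there is none.

By symmetry,
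\[
\mu=\sum_{k\ge1}m_k\,\delta_{(0,-s_k)},\qquad s_k\coloneqq\E\big[\theta(\Gamma_1,1/\theta_k+\Gamma_2)^2\big].
\]
The sequence $(s_k)$ decreases strictly, because $\nabla v\ast\gamma$ is monotone and injective. If $|y_1|>3$ and $y_2\le1/\theta_k$, then $\theta\mapsto\theta(|y_1|-1)-\theta^2y_2$ increases strictly on $[0,\theta_k]$, so $\theta(y)\ge\theta_k$. Consequently
\begin{equation}\label{eq:sk}
s_k\ge\Prob[|\Gamma_1|>3,\Gamma_2\le0]\,\theta_k^2=\tail(3)\,\theta_k^2 .
\end{equation}

\smallskip
\emph{Step 2: the contracted pair.} Choose $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\nu\big(\{y\colon0<|y_1|\le5\varepsilon/\beta\}\big)<\tfrac\beta2\,\Prob[4\le|\Gamma_1|\le5],
\end{equation}
and let $T(y)\coloneqq(\varepsilon y_1,y_2)$. Then $\mu=T(\mu)\lc T(\nu)$. Also $T(\nu)\lc\nu$, because $T$ is a convex combination of the identity and $\varsigma$. Irreducibility is preserved by $T$. By Theorem \ref{thm:known}\ref{k1}, stretched Brownian motion from $\mu$ to $T(\nu)$ is represented by some pair $(\tilde v,\tilde\alpha)$.

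The reflected pair $(\tilde v\circ\varsigma,\varsigma(\tilde\alpha))$ also represents an optimizer. By Lemma \ref{lem:unique} the two pairs differ by a translation $c$. Comparing the second marginals of $\tilde\alpha$ and $\varsigma(\tilde\alpha)$ gives $c_2=0$. After translating by $c/2$ we may therefore assume that $\tilde v\circ\varsigma=\tilde v$. The map $\nabla\tilde v\ast\gamma$ is then injective, monotone and commutes with $\varsigma$. Hence
\[
\tilde\alpha=\sum_{k\ge1}m_k\,\delta_{(0,t_k)}\qquad\text{with }t_1<t_2<\cdots .
\]
For a.e.\ $y$ we have $\nabla\tilde v(y)=(\pm\varepsilon\tilde\theta(y),-\tilde\theta(y)^2)$ with $\tilde\theta(y)\in\Theta$. In particular, $\tilde v$ is nonincreasing in $y_2$.

The set $\mathcal M$ of minimizers of $\tilde v$ is closed, convex and symmetric, and $(\tilde\alpha\ast\gamma)(\mathcal M)=\beta$. If $y\in\mathcal M$, then $[-|y_1|,|y_1|]\times[y_2,\infty)\subseteq\mathcal M$. The set $\mathcal M$ does not contain the whole vertical axis. Otherwise the convex function $\tilde v$ would be constant on every vertical line, and $\tilde\theta$ would vanish a.e. After a vertical translation we thus have $0\in\mathcal M\subseteq\{y_2\ge0\}$. Then $\langle\nabla\tilde v(y),y\rangle\ge0$, which gives
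\begin{equation}\label{eq:cone}
\tilde\theta(y)\,y_2\le\varepsilon|y_1|\qquad\text{for a.e.\ }y .
\end{equation}

\smallskip
\emph{Step 3: $\mathcal M$ contains a half-strip $[-4,4]\times[h,\infty)$.} Let $\tilde W\sim\tilde\alpha\ast\gamma$. Its coordinates are independent, and $\tilde W_1$ is standard Gaussian. We have $\Prob[\tilde W_2\ge0]\ge\beta$, and the density of $\tilde W_2$ is at most $\frac12$. Hence $\Prob[\tilde W_2\ge\beta]\ge\beta/2$.

If the claim fails, then $\mathcal M\subseteq\{|y_1|<4\}$. By \eqref{eq:cone}, we then have $0<\tilde\theta(\tilde W)\le5\varepsilon/\beta$ a.s.\ on the event $\{4\le|\tilde W_1|\le5,\ \tilde W_2\ge\beta\}$. The law of $\tilde\theta(\tilde W)$ is that of $|y_1|$ under $\nu$, so this contradicts \eqref{eq:eps}.

\smallskip
\emph{Step 4: the moments of $\tilde\alpha$.} Let $t\coloneqq5\theta_{k-1}^{-2}$, with $k$ so large that $t\ge2h$. By \eqref{eq:tail}, the event $\{\Gamma_2<-t/2\}\cup\{|\Gamma_1|\ge t\theta_{k-1}/2\}$ has probability at most
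\[
\tfrac32\exp(-t^2\theta_{k-1}^2/8)\le\tfrac32\theta_k^3 .
\]
Outside this event, \eqref{eq:cone} shows that $\tilde\theta(\Gamma_1,t+\Gamma_2)$ is less than $\theta_{k-1}$, and hence at most $\theta_k$. By Step 3 it vanishes there if $|\Gamma_1|\le4$. Since $2\tail(4)<\tail(3)$, the bound \eqref{eq:sk} gives, for large $k$,
\[
-\partial_2(\tilde v\ast\gamma)(0,t)=\E\big[\tilde\theta(\Gamma_1,t+\Gamma_2)^2\big]\le2\tail(4)\,\theta_k^2+\tfrac32\theta_k^3<s_k .
\]
As $s_k=-\partial_2(\tilde v\ast\gamma)(0,t_k)$, monotonicity yields $t_1\le t_k\le5\theta_{k-1}^{-2}$ for large $k$. By the choice of $(m_k)$, the measure $\tilde\alpha$ has finite moments of all orders. By Theorem \ref{thm:BST} it minimizes the Bass functional of $(\mu,T(\nu))$.

\smallskip
\emph{Step 5: $d>2$.} Add $|y_3|+\dots+|y_d|$ to both potentials, place both Bass measures in $\R^2\times\{0\}$, and extend $T$ by the identity. The terminal laws become products with the uniform law on $\{-1,1\}^{d-2}$, so their supports affinely span $\Rd$. Both Bass martingales are optimal by Theorem \ref{thm:known}\ref{k3}, and non-attainment for $(\mu,\nu)$ follows as in Step 1.
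\end{proof}

\end{document}
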